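# Pathwise well-posedness and the vanishing-noise limit for the location-uncertainty Navier–Stokes equations with no-slip boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debussche, Hug and Mémin proved that the three-dimensional Navier–Stokes equations under location uncertainty have martingale solutions, which converge in law along subsequences as the noise intensity $\varepsilon$ tends to $0$. We prove local pathwise existence and uniqueness in three dimensions, with no-slip boundary conditions and transport noise of arbitrary size. The solution lives in a conormal Sobolev space, and classical strong solutions need not exist. On any interval where the deterministic solution is regular, the stochastic solution survives with probability at least $1-Ce^{-c/\varepsilon^2}$. With one derivative less on the noise, we prove that all Leray–Hopf martingale solutions converge on such an interval at the exact rate $\varepsilon$, with Gaussian fluctuations. For arbitrary finite-energy data they concentrate exponentially on the set of deterministic Leray–Hopf solutions.

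## 1. Introduction

### 1.1 The equation

Let $S\subset\mathbb R^d$, $d\in\{2,3\}$, be a smooth bounded domain, and fix $T,\nu>0$. Let $H$ and $V$ be the closures in $L^2$ and $H^1$ of the space $\mathcal V$ of smooth, compactly supported, divergence-free fields. Let $P$ be the Leray projection and $A=-\nu P\Delta$ the Stokes operator. Its eigenvalues are $\lambda_n$, and $P_n$ projects onto the first $n$ eigenfunctions.

We write $|\cdot|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$ or $\ell^2(L^2)$. We write $\|u\|=\sqrt\nu\,|\nabla u|$ on $V$, and $\|\cdot\|_q$ for the $L^q$ norm. Put $\langle B(u,v),w\rangle=b(u,v,w)=(u\cdot\nabla v,w)$. The energy space is $E(I)=C(I;H)\cap L^2(I;V)$, and $E_t=E([0,t])$. We use its norm also for weakly continuous paths. A *Serrin pair* is a pair $(r,q)$ with $d<q<\infty$ and $2/r+d/q=1$.

Let $W=(\beta^k)$ be a sequence of independent Brownian motions, and write $g\,dW=\sum_kg_k\,d\beta^k$. The noise is given by deterministic measurable fields $\phi_k:[0,T]\to V$. Its Itô–Stokes drift is $u_s=\frac12\sum_k\phi_k\cdot\nabla\phi_k$. The location-uncertainty equation of [DHM1] is
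$$
dv+B(v,v)\,dt=F(v)\,dt+G(v)\,dW,\qquad v(0)=v_0, \tag{1}
$$
where $F(v)=-Av+\varepsilon^2(f_\varepsilon-Kv)$, $G(v)=\varepsilon(g_\varepsilon-\mathcal Tv)$, and
$$
\begin{aligned}
(\mathcal Tv)_k&=P(\phi_k\cdot\nabla v),\qquad g_{\varepsilon,k}=-A\phi_k-\varepsilon^2P(\phi_k\cdot\nabla u_s),\\
\langle Kv,w\rangle&=\tfrac12\sum_k(\phi_k\cdot\nabla v,\phi_k\cdot\nabla w)+b(v,u_s,w),\\
\langle f_\varepsilon,w\rangle&=-\nu(\nabla u_s,\nabla w)-\langle\partial_tPu_s,w\rangle-\tfrac{\varepsilon^2}2\sum_k(\phi_k\cdot\nabla u_s,\phi_k\cdot\nabla w).
\end{aligned}
$$

We use one of two hypotheses.

* **(N2)** $\sup_t\sum_k\|\phi_k(t)\|_{H^2}^2<\infty$ and $\partial_tPu_s\in L^2(0,T;V')$.
* **(N3)** $\sup_t\sum_k\|\phi_k(t)\|_{H^3}^2<\infty$ and $\partial_tPu_s\in L^2(0,T;H)$.

Since $(v,(\mathcal Tv)_k)=0$, the martingale in the energy balance is $M_t=2\varepsilon\int_0^t(v,g_\varepsilon\,dW)$. Put
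$$
\mathcal E(t)=|v(t)|^2-\int_0^t\big(2\langle F(v),v\rangle+|G(v)|^2\big)\,ds-M_t .
$$
A *Leray–Hopf martingale solution* consists of a stochastic basis, a Brownian sequence $W$ on it, and an adapted process $v$ with paths in $C_w([0,T];H)\cap L^2(0,T;V)$. We require that, almost surely, (1) holds in $V'$ and
$$
\mathcal E(t)\le\mathcal E(s)\quad\text{for $s=0$ and for a.e. $s$, and for all } t\in[s,T]. \tag{2}
$$
Galerkin limits, such as the solutions built in [DHM1], have this property (Section 7.1). We denote by $\mathcal L(v_0)$ the set of deterministic solutions of (1)–(2) with $\varepsilon=0$.

### 1.2 Previous results

The main theorem of [DHM1] assumes (N3) together with $u_s\in L^\infty H^3$, $\partial_tu_s\in L^\infty H$ and $(\sum_k\phi_k\otimes\phi_k)\nabla u_s\in L^\infty V$. It gives martingale solutions. For $d=2$ it gives pathwise uniqueness and mean-square convergence as $\varepsilon\to0$, and the proof yields an error of order $\varepsilon$. For $d=3$ it gives only convergence in law along subsequences, in $L^2H\cap C([0,T];D(A^{-3/2}))$, to a possibly random weak solution. The sequel [DHM2] derives a version of the model from random advection, again with uniqueness only for $d=2$.

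Local well-posedness in three dimensions with transport noise of arbitrary size is known on the whole space [MR] and on the torus [AV1], where suitable noise even prevents blow-up with high probability [Ag]. For slip boundary conditions, see [Go, Zh].

Under the no-slip condition, the obstruction is that $P(\phi\cdot\nabla v)$ does not vanish on $\partial S$.

* The $H^1$ theory of [GZ] needs $V$-valued noise and does not apply. Goodair [Go] describes the existence of $H^1$ strong solutions as open.
* Agresti and Veraar [AV2] note that small transport noise can be treated by perturbation. They list the non-small case among their open problems.
* The uniqueness theorem of Cotter and Gyöngy [CG] is conditional: it assumes solutions in a Serrin or Morrey class. The weak–strong uniqueness theorem of Gess and Lasarzik [GL], for slip conditions, likewise assumes that a strong solution exists.

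### 1.3 New results

Let $d=3$. Choose a smooth $\rho$ with $S=\{\rho>0\}$ and $\nabla\rho\ne0$ on $\partial S$. Let $\mathcal Z$ consist of the fields
$$
\operatorname{curl}(\rho e_j)=\nabla\rho\times e_j,\qquad \operatorname{curl}(\rho x_ie_j)=x_i\nabla\rho\times e_j+\rho\,e_i\times e_j\qquad(1\le i,j\le3).
$$
They are divergence free and tangent to $\partial S$. They span $\mathbb R^3$ at interior points and the tangent plane at boundary points. Define
$$
|u|_{co}^2=|u|^2+\sum_{Z\in\mathcal Z}|Z\cdot\nabla u|^2,\qquad \|u\|_{co}^2=\|u\|^2+\sum_{Z\in\mathcal Z}|\nabla(Z\cdot\nabla u)|^2,
$$
$$
H_{co}=\{u\in H:|u|_{co}<\infty\},\qquad V_{co}=\{u\in V:Z\cdot\nabla u\in H^1_0\text{ for all }Z\in\mathcal Z\}.
$$
Put $X(I)=C(I;H_{co})\cap L^2(I;V_{co})$ and $X_t=X([0,t])$. Note that $V\subset H\cap H^1\subset H_{co}$.

**Theorem 1.** *Let $d=3$, assume (N3), and let $v_0\in H_{co}$.*

*(a) For every $\varepsilon\ge0$ there are a stopping time $\tau^\varepsilon\in(0,T]\cup\{\infty\}$ and a solution $v^\varepsilon$ of (1) on $[0,T]\cap[0,\tau^\varepsilon)$, both relative to the augmented filtration of $W$, with $v^\varepsilon\in X_t$ for every $t$ in that interval. For every Serrin pair, $\int_0^{\tau^\varepsilon}\|v^\varepsilon\|_q^r\,dt=\infty$ a.s. on $\{\tau^\varepsilon\le T\}$.*

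*(b) Every Leray–Hopf martingale solution with datum $v_0$ and noise $W$ coincides with $v^\varepsilon$ on that interval.*

*(c) Suppose the deterministic solution $\bar v=v^0$ does not blow up on $[0,T]$, that is, $\tau^0=\infty$. Then there are $c,C>0$ such that, for all $\varepsilon,\delta\in(0,1]$,*
$$
\mathbb P\big(\tau^\varepsilon\le T\ \text{ or }\ \|v^\varepsilon-\bar v\|_{X_T}\ge\delta\big)\le Ce^{-c\delta^2/\varepsilon^2}.
$$

In case (c), the laws of any two Leray–Hopf martingale solutions are therefore within $Ce^{-c/\varepsilon^2}$ in total variation. Part (a) is a special case of Theorem 9, which also covers Stratonovich transport and Lie-transport noise of any size, with no boundary condition on the noise fields.

**Theorem 2.** *Let $d\in\{2,3\}$, assume only (N2), and let $v_0\in H$.*

*(a) For every $\varepsilon\ge0$ there is a Leray–Hopf martingale solution, and its $E_T$ norm has all moments. For $d=2$ it is pathwise unique, probabilistically strong and continuous in $H$.*

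*In (b) and (c), $v^\varepsilon$ is any Leray–Hopf martingale solution, and the constants depend neither on $\varepsilon$ nor on this choice.*

*(b) Let $1\le\alpha<2$ and $Y=L^\alpha(0,T;V)\cap C([0,T];V')$. The set $\mathcal L(v_0)$ is compact in $Y$. For every $\delta>0$ there are $c,C>0$ with*
$$
\mathbb P\big(\operatorname{dist}_Y(v^\varepsilon,\mathcal L(v_0))\ge\delta\big)\le Ce^{-c/\varepsilon^2}\qquad(0<\varepsilon\le1).
$$

*(c) Suppose some $\bar v\in\mathcal L(v_0)$ lies in $L^r(0,T;L^q)$ for a Serrin pair, as always happens for $d=2$. Then there are $C,\varepsilon_0>0$ with*
$$
\mathbb P\big(\|v^\varepsilon-\bar v\|_{E_T}^2>C\varepsilon^2(1+R)\big)\le e^{-R}\qquad(R\ge0,\ 0<\varepsilon\le\varepsilon_0).
$$
*Moreover $\mathbb E\|\varepsilon^{-1}(v^\varepsilon-\bar v)-z\|_{E_T}^p\to0$ for every $p<\infty$. Here $z$ is the Gaussian process, driven by the same $W$, that solves*
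$$
dz+[Az+B(\bar v,z)+B(z,\bar v)]\,dt=\gamma\,dW,\quad z(0)=0,\qquad\gamma_k=P(\nu\Delta\phi_k-\phi_k\cdot\nabla\bar v).
$$
*In particular the rate $\varepsilon$ is exact unless $\gamma\equiv0$.*

Theorem 2 contains the main theorem of [DHM1]. Indeed, $Y\subset L^2H$ because $|u|^2\le\|u\|\,\|u\|_{V'}$. By (b), the laws are tight along any sequence $\varepsilon_n\to0$, and their limits are carried by $\mathcal L(v_0)$.

The space $X_t$ in Theorem 1 cannot be replaced by the classical class of strong solutions.

**Proposition 3.** *Let $d=3$ and $\varepsilon>0$, and let the noise consist of one time-independent field $\phi\in\mathcal V\setminus\{0\}$. There is a proper closed affine subspace $\mathcal N\subset H$ with the following property. If $v_0\in V\setminus\mathcal N$, then (1) has no solution with paths in $C([0,\sigma];V)\cap L^2(0,\sigma;D(A))$ for any stopping time $\sigma$ with $\mathbb P(\sigma>0)>0$.*

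We do not claim global uniqueness for $d=3$, nor the scaling-critical $L^p(L^q)$ theory discussed in [AV2].

### 1.4 Method

Two tangential derivatives suffice to make the nonlinearity subcritical. This is in the spirit of Iftimie's anisotropic theory [If] and of the use of conormal spaces in [MaR]. We estimate these derivatives by Nirenberg difference quotients along volume-preserving flows, which preserve $V$.

On a curved domain these flows are not isometries. Their commutator with the time derivative leaves a term $d(\Theta u)$, where $\Theta$ has order zero but does not preserve $V$. The main new step, Lemma 7, absorbs this term into a corrector by using $3/8$ of a time derivative. It relies on the absence of a no-slip condition in $D(A^{1/8})$, a fact also used for other correctors in [DHM2].

The truncation in Section 5 follows [dBD]. Theorem 2 adapts the compactness method of [FG] and the relative energy method of Prodi and Serrin [Se]. For an earlier two-dimensional central limit theorem, see [WZZ].

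## 2. Standard tools

**Linear equations** [LR, Chapter 4]. Let $\mathcal A(t):V\to V'$ and $\mathcal G(t):V\to\ell^2(H)$ be deterministic, measurable, uniformly bounded linear operators. The pair is *coercive* if $2\langle\mathcal Au,u\rangle-|\mathcal Gu|^2\ge\kappa\|u\|^2-C|u|^2$ for some $\kappa>0$. In that case
$$
du+\mathcal Au\,dt=f\,dt+(\mathcal Gu+g)\,dW,\qquad u(0)=u_0\in H, \tag{3}
$$
has a unique solution in $L^2(\Omega;E_T)$ for progressive square-integrable $f$ and $g$ with values in $V'$ and $\ell^2(H)$. Uniqueness also holds up to stopping times. Any Itô process in $L^2V$ with initial value in $H$, drift in $L^2V'$ and diffusion in $L^2\ell^2(H)$ is continuous in $H$ and obeys Itô's formula for $|u|^2$.

**Moments.** For continuous Hilbert-space-valued local martingales, the Burkholder–Davis–Gundy (BDG) inequality holds in $L^p(\Omega)$, $p\ge1$, with constant $C\sqrt p$ [Da, KS].

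Call $p$ *allowed* if $p=2$, or if $p\ge2$ and $(\mathcal A,\mathcal G)=(A,0)$. For allowed $p$, with $C$ independent of $p$,
$$
\|u\|_{L^p(\Omega;E_T)}\le C\big(|u_0|+\|f\|_{L^p(\Omega;L^2V')}+\sqrt p\,\|g\|_{L^p(\Omega;L^2\ell^2(H))}\big). \tag{4}
$$
For $p=2$ this is the usual estimate. In the other case, apply BDG in $L^{p/2}$ to the martingale in Itô's formula, and absorb with Young's inequality.

Markov's inequality with $p=\delta^2/(ea)^2$ gives
$$
\|\xi\|_{L^p(\Omega)}\le a\sqrt p\ \text{ for all }p\ge2\quad\Longrightarrow\quad\mathbb P(|\xi|\ge\delta)\le e^{2-\delta^2/(ea)^2}. \tag{5}
$$

**The Stokes operator.** The projection $P$ is bounded on $H^s$ for $0\le s\le1$, and $D(A^{1/8})=H\cap H^{1/4}$ with equivalent norms [FM]. The semigroup $e^{-tA}$ is bounded and strongly continuous on $H\cap L^q$ for $2\le q<\infty$ [Gi]. Data in $V$ generate local deterministic Navier–Stokes solutions in $C_tV\cap L^2_tD(A)$ [Te].

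**Two elementary inequalities.** For a Serrin pair and $y\in H_0^1$, the Hölder and Gagliardo–Nirenberg inequalities give
$$
|u\otimes y|\le C\|u\|_q|y|^{1-d/q}|\nabla y|^{d/q},\qquad 
\|u\otimes y\|_{L^2(I;L^2)}\le C\|u\|_{L^r(I;L^q)}\|y\|_{L^\infty(I;L^2)\cap L^2(I;H_0^1)}. \tag{6}
$$
By induction, for finite numbers $\psi_j\ge0$,
$$
\psi_j\le a+\tfrac12\sum_{i=1}^j\psi_i\ \text{ for all }j\ge1\quad\Longrightarrow\quad\psi_j\le2^ja. \tag{7}
$$

**The coefficients of (1).** Under (N2), Sobolev embedding gives $\sup_t\sum_k\|\phi_k\|_\infty^2<\infty$ and $u_s\in L^\infty H^1$. Hence $K:V\to V'$, $\mathcal T:V\to\ell^2(H)$ and $\mathcal T:H\to\ell^2(V')$ are bounded. Also $f_\varepsilon\in L^2V'$ and $g_\varepsilon\in L^\infty\ell^2(H)$, uniformly for bounded $\varepsilon$. Finally,
$$
2\langle Ku,u\rangle-|\mathcal Tu|^2\ge2b(u,u_s,u),\qquad|b(u,u_s,u)|\le C\|u\|_4^2\le C|u|^{1/2}\|u\|^{3/2}.
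$$
So $(A+\varepsilon^2K,-\varepsilon\mathcal T)$ is coercive for every $\varepsilon$.

## 3. Conormal calculus

In Sections 3–5, $d=3$. For $Z\in\mathcal Z$, the flow $\Phi_h$ of $Z$ consists of volume-preserving diffeomorphisms of $\overline S$. Let $J_h=D\Phi_h$. For $0<|h|\le1$, put
$$
R_hy=y\circ\Phi_h,\qquad U_h=J_h^{-1}R_h,\qquad\tilde U_h=J_h^{\mathsf T}R_h,\qquad D_h=h^{-1}(U_h-I).
$$
The operator $R_h$ is unitary on $L^2$ and uniformly bounded on $H^s$, $0\le s\le1$. The operator $U_h$ pulls back vector fields. It preserves $\mathcal V$ and defines a strongly continuous group on $H$ and on $V$. The operator $\tilde U_h$ pulls back one-forms. It maps gradients to gradients, and $(y,U_{-h}w)=(\tilde U_hy,w)$.

Since $J_h=I+O(h)$ in $C^1$, for $y\in L^2$ and $u\in V$ we have
$$
|U_hy-R_hy|+|\tilde U_hy-R_hy|\le C|h|\,|y|,\qquad|\nabla U_hu-R_h\nabla u|\le C|h|\,\|u\|. \tag{8}
$$
Let $L_Zy=Z\cdot\nabla y-y\cdot\nabla Z$. This operator preserves the divergence-free condition, so it maps $V_{co}$ into $V$. If $y$ and $Z\cdot\nabla y$ are in $L^2$, testing against $C_c^\infty(S)$ gives
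$$
R_hy-y=\int_0^hR_s(Z\cdot\nabla y)\,ds,\qquad U_hy-y=\int_0^hU_sL_Zy\,ds.
$$
Therefore
$$
|R_hy-y|\le|h|\,|y|_{co},\qquad|D_hy|\le C|y|_{co},\qquad\|D_hu\|\le C\|u\|_{co}. \tag{9}
$$
Conversely, for every $y\in L^2$ we have $h^{-1}(R_hy-y)\to Z\cdot\nabla y$ and $D_hy\to L_Zy$ in distributions. Uniform bounds on difference quotients thus give conormal bounds.

For $f\in V'$, set
$$
\|f\|_-=\|f\|_{V'}+\sum_{Z\in\mathcal Z}\ \sup_{0<|h|\le1}|h|^{-1}\|f\circ U_h-f\|_{V'}.
$$
This is a lower semicontinuous function on $V'$. We write $f\in L^2V^-$ if $f$ is measurable with values in $V'$ and $\|f\|_-$ is square integrable in time.

A coercive pair is *admissible* if, uniformly in $t$ and $Z$,
$$
|\langle\mathcal AU_hu,U_hw\rangle-\langle\mathcal Au,w\rangle|\le C|h|\,\|u\|\,\|w\|, \tag{A1}
$$
$$
|\mathcal GU_hu-R_h\mathcal Gu|\le C|h|\,\|u\|. \tag{A2}
$$

**Lemma 4.** *Let $(\Lambda u)_k=\xi_k\cdot\nabla u+c_ku$, where the vector fields $\xi_k$ and matrix fields $c_k$ are bounded in $\ell^2(W^{1,\infty})$ uniformly in $t$. Then $\Lambda$ and $P\Lambda$ satisfy (A2). If bounded operators $\Lambda,\Lambda':V\to\ell^2(L^2)$ satisfy (A2), the form $(\Lambda u,\Lambda'w)$ satisfies (A1). The form $b(u,u_s,w)$ satisfies (A1) if $u_s\in L^\infty H^2$.*

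*Proof.* For $\Lambda$, use (8), the bound $\|R_h\xi_k-\xi_k\|_\infty\le C|h|\,\|\xi_k\|_{W^{1,\infty}}$, and its analogue for $c_k$.

For $P\Lambda$, write $y\in L^2$ as $Py+\nabla\pi$. By (8), $R_hy=U_hPy+\tilde U_h\nabla\pi+O(|h|\,|y|)$. The first term lies in $H$ and the second is a gradient. Hence $|PR_hy-R_hPy|\le C|h|\,|y|$, which gives (A2).

The claim about $(\Lambda u,\Lambda'w)$ follows from the unitarity of $R_h$.

Finally, by (8) and a change of variables, $b(U_hu,u_s,U_hw)$ equals $((R_{-h}Du_s)u,w)$ up to $O(|h|\,\|u\|_4\|w\|_4)$. Now apply (9) to $Du_s\in H^1$. ∎

**Lemma 5.** *(i) For $f\in H$, $\|f\|_-\le C|f|$. (ii) If $\langle f,w\rangle=(\Xi,\nabla w)$, then $\|f\|_-\le C|\Xi|_{co}$. (iii) For bounded operators, (A1) implies $\|\mathcal Au\|_-\le C\|u\|_{co}$, and (A2) implies $|\mathcal Gu|_{co}\le C\|u\|_{co}$.*

*Proof.* Part (i) follows from $|D_hw|\le C\|w\|$. For (ii) and (iii), apply (9) to
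$$
\begin{aligned}
(\Xi,\nabla(U_hw-w))&=(R_{-h}\Xi-\Xi,\nabla w)+O(|h|\,|\Xi|\,\|w\|),\\
\langle\mathcal Au,U_hw-w\rangle&=\langle\mathcal A(U_{-h}u-u),w\rangle+O(|h|\,\|u\|\,\|w\|),\\
R_h\mathcal Gu-\mathcal Gu&=\mathcal G(U_hu-u)+O(|h|\,\|u\|).\qquad∎
\end{aligned}
$$

Under (N3), $(\phi_k)$ is bounded in $\ell^2(W^{1,\infty})$ and $u_s\in L^\infty H^2$. So $A$ and $K$ satisfy (A1), $\mathcal T$ satisfies (A2), and $(A+\varepsilon^2K,-\varepsilon\mathcal T)$ is admissible. Moreover $f_\varepsilon\in L^2H\subset L^2V^-$ and $g_\varepsilon\in L^\infty\ell^2(H\cap H^1)\subset L^\infty\ell^2(H_{co})$.

**Lemma 6.** *For every interval $I$ and every Serrin pair,*
$$
\|B(u,w)\|_{L^2(I;V^-)}\le C\big(\|u\|_{L^r(I;L^q)}\|w\|_{X(I)}+\|w\|_{L^r(I;L^q)}\|u\|_{X(I)}\big), \tag{10}
$$
$$
\|u\|_{L^4(I;L^6)}\le C|I|^{1/12}\|u\|_{X(I)},\qquad\|B(u,w)\|_{L^2(I;V^-)}\le C|I|^{1/12}\|u\|_{X(I)}\|w\|_{X(I)}. \tag{11}
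$$

*Proof.* By Lemma 5(ii), $\|B(u,w)\|_-\le C|u\otimes w|_{co}$. The Leibniz rule and (6) give (10).

Next we claim that
$$
\|u\|_6\le C|u|_{co}^{2/3}\|u\|^{1/3}\qquad(u\in V).
$$
Rescaling each variable separately in Sobolev's inequality gives $\|y\|_{L^6(\mathbb R^3)}\le C\prod_{i=1}^3|\partial_iy|^{1/3}$. Localize $u$ by a partition of unity. Near the boundary, use coordinates whose third component is $\rho$, and extend by zero. The first two coordinate fields are orthogonal to $\nabla\rho$, so they are bounded combinations of the fields $\nabla\rho\times e_j$. On an interior patch, all coordinate fields are bounded combinations of elements of $\mathcal Z$. In each case, two of the three derivatives are bounded by $C|u|_{co}$ and the third by $C\|u\|$. This proves the claim.

It follows that $\|u\|_{L^6(I;L^6)}\le C\|u\|_{X(I)}$. Hölder's inequality in time and (10) with $(r,q)=(4,6)$ give (11). ∎

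## 4. Conormal regularity for the linear equation

Define
$$
(\mathcal I\eta)(t)=\eta(t)-A\int_0^te^{-(t-s)A}\eta(s)\,ds .
$$
Extend $\eta$ by zero to $t<0$. On the $n$-th eigenmode, $\mathcal I$ is the Fourier multiplier $i\theta/(i\theta+\lambda_n)$ in time. It is therefore a contraction on $L^2(0,T;H)$. It preserves adaptedness, and $\zeta=\mathcal I\eta$ satisfies, mode by mode,
$$
\zeta(t)+\int_0^tA\zeta\,ds=\eta(t). \tag{12}
$$

**Lemma 7 (corrector).** *Let $u$ solve (3) with $(\mathcal A,\mathcal G)=(A,0)$. Let $p\ge2$, and let $N_p<\infty$ be the bracket on the right of (4). Let $\Theta$ be an operator bounded on both $H$ and $D(A^{1/8})$. Then $\zeta=\mathcal I(\Theta u)$ has paths in $E_T$, and*
$$
\|\zeta\|_{L^p(\Omega;E_T)}\le CN_p.
$$
*The constant is independent of $p$ and depends on $\Theta$ only through its two norms.*

Thus $\zeta$ takes values in $V$ for a.e. $t$, although $\Theta u$ need not.

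*Proof.* Extend $u$ by $0$ for $t<0$ and by $e^{-(t-T)A}u(T)$ for $t>T$. For $\eta\in L^2(\mathbb R;H)$ with modes $\eta_n$, put
$$
[\eta]_n^2=\int_{\mathbb R}|\theta|^{3/4}\lambda_n^{1/4}|\hat\eta_n(\theta)|^2d\theta,\qquad[\eta]^2=\sum_n[\eta]_n^2=\int_{\mathbb R}|\theta|^{3/4}|A^{1/8}\hat\eta(\theta)|^2d\theta .
$$
Integrating $d(e^{-i\theta t}u_n)$ over $(0,\infty)$ gives
$$
(i\theta+\lambda_n)\hat u_n(\theta)=u_{0,n}+\int_0^Te^{-i\theta t}f_n\,dt+\int_0^Te^{-i\theta t}g_n\,dW .
$$
So $[u]$ is the norm of the right side in $L^2(\mathbb N\times\mathbb R)$ with the weight
$$
\mu_n(\theta)=\frac{|\theta|^{3/4}\lambda_n^{1/4}}{\theta^2+\lambda_n^2}.
$$
This weight satisfies
$$
\mu_n\le\lambda_n^{-1},\qquad\int\mu_n\,d\theta=c_0:=\int\frac{|x|^{3/4}}{1+x^2}\,dx<\infty.
$$
The first term therefore has norm $c_0^{1/2}|u_0|$. By Plancherel, the second has norm at most $C\|f\|_{L^2V'}$. The third is a stochastic integral in this Hilbert space, with quadratic variation $c_0\int_0^T|g|^2dt$. By BDG, $\|[u]\|_{L^p(\Omega)}\le CN_p$.

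Put $\eta=\Theta u$. Then $[\eta]\le C[u]$. Since $x^2/(1+x^2)\le|x|^{3/4}$,
$$
\int\|\zeta\|^2dt=\frac1{2\pi}\sum_n\int\frac{\lambda_n\theta^2}{\theta^2+\lambda_n^2}|\hat\eta_n|^2d\theta\le[\eta]^2 .
$$
The $n$-th mode of $\eta-\zeta$ has Fourier transform $\lambda_n(i\theta+\lambda_n)^{-1}\hat\eta_n$. By Cauchy–Schwarz, its $L^1$ norm is at most
$$
\Big(\int\frac{dx}{|x|^{3/4}(1+x^2)}\Big)^{1/2}[\eta]_n .
$$
So each mode is continuous, and $\sum_n\sup_t|\eta_n-\zeta_n|^2\le C[\eta]^2$. Hence $\eta-\zeta\in C(\mathbb R;H)$, with norm at most $C[\eta]$. Finally, $\eta\in C([0,T];H)$ is controlled by (4). ∎

**Theorem 8.** *Let $(\mathcal A,\mathcal G)$ be admissible and $p$ allowed. Suppose*
$$
\mathcal D_p:=|u_0|_{co}+\|f\|_{L^p(\Omega;L^2V^-)}+\sqrt p\,\|g\|_{L^p(\Omega;L^2\ell^2(H_{co}))}<\infty .
$$
*Then the solution of (3) has paths in $X_T$, and $\|u\|_{L^p(\Omega;X_T)}\le C\mathcal D_p$ with $C$ independent of $p$. The same holds with $T$ replaced by any stopping time $\sigma\le T$.*

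*Proof.* Fix $Z\in\mathcal Z$. On $H$, put
$$
\tilde D_h=h^{-1}P(\tilde U_h-I)=D_h+\Theta_h,\qquad\Theta_h=P\,h^{-1}(J_h^{\mathsf T}-J_h^{-1})R_h .
$$
The operators $\Theta_h$ are uniformly bounded on $H$ and on $H\cap H^{1/4}=D(A^{1/8})$.

Regard $u$ as a solution for the pair $(A,0)$ with data $f+(A-\mathcal A)u$ and $g+\mathcal Gu$. By (4) and Lemma 7, the corrector $\zeta_h=\mathcal I(\Theta_hu)$ satisfies
$$
\|u\|_{L^p(\Omega;E_T)}+\|\zeta_h\|_{L^p(\Omega;E_T)}\le C\mathcal D_p. \tag{13}
$$

*The differenced equation.* For $w\in V$, test (3) with $h^{-1}(U_{-h}w-w)\in V$. This gives, in $V'$,
$$
d(\tilde D_hu)+(\mathcal AD_hu+c_h)\,dt=f_h\,dt+\tilde D_h(\mathcal Gu+g)\,dW,
$$
where
$$
f_h=h^{-1}(f\circ U_{-h}-f),\qquad\langle c_h,w\rangle=h^{-1}\big(\langle\mathcal Au,U_{-h}w\rangle-\langle\mathcal AU_hu,w\rangle\big).
$$
Put $y_h=D_hu+\zeta_h$, which has paths in $E_T$. By (12), $\tilde D_hu=y_h+\int_0^\cdot A\zeta_h\,ds$. Hence $y_h$ solves (3) with initial value $\tilde D_hu_0$ and data
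$$
F_h=f_h-c_h+(\mathcal A-A)\zeta_h,\qquad G_h=\tilde D_hg+(\tilde D_h\mathcal Gu-\mathcal GD_hu)-\mathcal G\zeta_h .
$$
By (A1), (A2), (8) and (9),
$$
|\tilde D_hu_0|\le C|u_0|_{co},\qquad\|F_h\|_{V'}\le C(\|f\|_-+\|u\|+\|\zeta_h\|),\qquad|G_h|\le C(|g|_{co}+\|u\|+\|\zeta_h\|).
$$
If $\mathcal G=0$, then simply $|G_h|\le C|g|_{co}$, so no second factor $\sqrt p$ arises. Thus (4) and (13) bound $y_h$, and hence $D_hu$, by $C\mathcal D_p$ in $L^p(\Omega;E_T)$, uniformly in $h$.

*The limit $h\to0$.* By Fatou's lemma, almost surely $L_Zu(t)\in H$ for all $t$ and $L_Zu\in L^2V$, with the same bound.

It remains to prove continuity in time. The operators $\Theta_h$ converge strongly on $H$ to $\Theta_0=P(DZ+DZ^{\mathsf T})$. Hence $\zeta_h\to\zeta_0=\mathcal I(\Theta_0u)$ in $L^2(\Omega\times(0,T);H)$. By Lemma 7, $\zeta_0$ has continuous paths in $H$.

Along a subsequence, the data $(\tilde D_hu_0,F_h,G_h)$ converge weakly in their $L^2$ spaces. The solution map of (3) is bounded and linear. So $L_Zu+\zeta_0$ agrees a.e. with a solution of (3), which is continuous in $H$. Since $t\mapsto L_Zu(t)$ is continuous in distributions, they agree for all $t$. Thus $L_Zu\in C([0,T];H)$ for every $Z$, and $u\in X_T$.

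For the last assertion, multiply $f$ and $g$ by $\mathbf 1_{[0,\sigma]}$. This does not change $u$ on $[0,\sigma]$. ∎

## 5. The nonlinear equation

**Theorem 9.** *Let $(\mathcal A,\mathcal G)$ be admissible. Let $f\in L^2V^-$, $g\in L^2\ell^2(H_{co})$ and $v_0\in H_{co}$ be deterministic. Then*
$$
dv+[\mathcal Av+B(v,v)]\,dt=f\,dt+(\mathcal Gv+g)\,dW,\qquad v(0)=v_0, \tag{14}
$$
*has a solution $(v,\tau)$ with all the properties in Theorem 1(a). If $u$ is a solution up to a stopping time $\sigma\le T$, with paths in $X_\sigma$, then $\sigma<\tau$ and $u=v$ on $[0,\sigma]$.*

By the paragraph after Lemma 5, this proves Theorem 1(a).

*Proof.* **Truncation.** Let $\chi:[0,\infty)\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For integers $n>|v_0|_{co}$, put
$$
\chi_u(t)=\chi(\|u\|_{X_t}/n),\qquad B_n(u)=\chi_uB(u,u).
$$
For $I=[s,t]$ we claim that
$$
\|B_n(u)-B_n(w)\|_{L^2(I;V^-)}\le Cn|I|^{1/12}\|u-w\|_{X_t}. \tag{15}
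$$
Let $t_u$ and $t_w$ be the first times, capped at $t$, at which the respective norms reach $2n$. We may assume $t_u\le t_w$. Write the difference as
$$
\chi_u\big(B(u-w,u)+B(w,u-w)\big)+(\chi_u-\chi_w)B(w,w).
$$
The first term vanishes after $t_u$, and the second after $t_w$. Also $|\chi_u-\chi_w|\le\|u-w\|_{X_t}/n$. So (11) gives (15).

Consider the map that sends $u$ to the solution of (3) with data $v_0$, $f-B_n(u)$ and $g$. By Theorem 8 and (15), it is a contraction on the adapted processes in $L^2(\Omega;X_\ell)$ once $n\ell^{1/12}$ is small.

Suppose a fixed point has been built on $[0,j\ell]$. The same map is then a contraction on the adapted processes in $L^2(\Omega;X_{(j+1)\ell\wedge T})$ that extend it. This closed set is nonempty by Theorem 8. After finitely many steps we obtain a solution $v^{(n)}$ of the truncated equation on $[0,T]$. It is adapted to the filtration of $W$, because the construction can be carried out in that filtration.

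**Uniqueness and patching.** Two solutions of (14) on $[0,\sigma]$ whose $X_\sigma$ norms are bounded by a constant coincide. This follows from Theorem 8 and (11), applied on successive short intervals. By stopping, the bound is unnecessary.

Let $\tau_n=\inf\{t\le T:\|v^{(n)}\|_{X_t}\ge n\}$, with $\inf\emptyset=\infty$. The norm is continuous in $t$, so $\tau_n>0$, and $v^{(n)}$ solves (14) up to $\tau_n\wedge T$. By uniqueness, the $\tau_n$ increase and the $v^{(n)}$ patch together into a solution $v$ up to $\tau=\lim\tau_n$.

On $\{\tau\le T\}$ we have $\|v\|_{X_{\tau_n}}=n$ for all $n$. Together with uniqueness, this proves the last assertion of the theorem.

**Blow-up criterion.** Fix a Serrin pair and $\eta>0$. Let $\sigma_0=0$. Let $\sigma_j$ be the infimum of the times $t\in[0,T]\cap[0,\tau)$ with $\int_0^t\|v\|_q^r>j\eta$. The integral between consecutive times $\sigma_j$ is at most $\eta$.

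Put $\psi_j=\|v\|_{L^2(\Omega;X_{\sigma_j\wedge\tau_n\wedge T})}\le n$. Theorem 8 and (10) give
$$
\psi_j\le C+C\eta^{1/r}\sum_{i=1}^j\psi_i,
$$
with $C$ independent of $n$ and $j$. For small $\eta$, (7) yields $\psi_j\le2^jC$. Hence
$$
\mathbb P\Big(\tau\le T,\ \int_0^\tau\|v\|_q^r\le j\eta\Big)\le4^jC^2/n^2 .
$$
Let $n\to\infty$ and take the union over $j$. ∎

**Other noises.** Let $\Lambda$ be as in Lemma 4, with $\operatorname{div}\xi_k=0$. Put $(\Lambda^*u)_k=-\xi_k\cdot\nabla u+c_k^{\mathsf T}u$. The Stratonovich equation
$$
dv+[Av+B(v,v)]\,dt=P\Lambda v\circ dW
$$
has the Itô form (14), with $\mathcal G=P\Lambda$ and $\langle\mathcal Au,w\rangle=\langle Au,w\rangle-\frac12(P\Lambda u,\Lambda^*w)$. Here
$$
2\langle\mathcal Au,u\rangle-|\mathcal Gu|^2=2\|u\|^2-(P\Lambda u,(c+c^{\mathsf T})u)\ge\|u\|^2-C|u|^2 .
$$
By Lemma 4 the pair is admissible, whatever the size of the noise. This covers transport noise ($c_k=0$) and Lie-transport noise ($c_k=(D\xi_k)^{\mathsf T}$). Itô transport noise is covered too, with $\mathcal A=A$, under the usual parabolicity condition $\sum_k\xi_k\otimes\xi_k\le(2\nu-\kappa)I$.

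**Proof of Theorem 1(c).** Put $w=v^\varepsilon-\bar v$. Let $\sigma$ be the first time, capped at $T$, at which $\|w\|_{X_t}=1$. Then $\sigma<\tau^\varepsilon$ and $\|v^\varepsilon\|_{X_\sigma}\le1+\|\bar v\|_{X_T}$. On $[0,\sigma]$,
$$
dw+Aw\,dt=\big[\varepsilon^2(f_\varepsilon-Kv^\varepsilon)-B(w,v^\varepsilon)-B(\bar v,w)\big]dt+\varepsilon(g_\varepsilon-\mathcal Tv^\varepsilon)\,dW .
$$
By Lemma 5, $f_\varepsilon-Kv^\varepsilon$ and $g_\varepsilon-\mathcal Tv^\varepsilon$ are bounded by a deterministic constant in $L^2(0,\sigma;V^-)$ and $L^2(0,\sigma;\ell^2(H_{co}))$ respectively.

Let $p\ge2$ and $\psi_j=\|w\|_{L^p(\Omega;X_{\sigma\wedge j\ell})}$. Theorem 8 for the pair $(A,0)$, together with (11), gives
$$
\psi_j\le C\varepsilon\sqrt p+C\ell^{1/12}\sum_{i=1}^j\psi_i .
$$
Choose $\ell$ small, independently of $p$ and $\varepsilon$. By (7), $\|w\|_{L^p(\Omega;X_\sigma)}\le C\varepsilon\sqrt p$ for all $p\ge2$. The event in Theorem 1(c) is contained in $\{\|w\|_{X_\sigma}\ge\delta\}$, so (5) finishes the proof. ∎

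## 6. Relative energy

In Sections 6 and 7, $d\in\{2,3\}$ and (N2) holds.

**Lemma 10.** *Let $v$ be a Leray–Hopf martingale solution, $\sigma\le T$ a stopping time, and $(r,q)$ a Serrin pair. Let $u$ be adapted, with paths in $E_\sigma\cap L^r(0,\sigma;L^q)$. Suppose that*
$$
du+B(u,u)\,dt=F^u\,dt+G^u\,dW\quad\text{on }[0,\sigma],
$$
*with $F^u\in L^2V'$ and $G^u\in L^2\ell^2(H)$ a.s. Then $w=v-u$ satisfies, for $t\le\sigma$,*
$$
\begin{aligned}
|w(t)|^2\le|w(0)|^2&+\int_0^t\Big(2\langle F(v)-F^u,w\rangle+|G(v)-G^u|^2+2b(w,w,u)\Big)ds\\
&+2\int_0^t\big(w,(G(v)-G^u)\,dW\big).
\end{aligned}
$$

*Proof.* By (6), $B(u,u)\in L^2V'$, so Itô's formula holds for $|u|^2$.

The operator $S_n=e^{-A/n}$ is symmetric and maps $V'$ boundedly into $V$. Both $u$ and $v$ are continuous $V'$-valued semimartingales, so the product rule applies to $(v,S_nu)$. As $n\to\infty$, we have $S_nu\to u$ in $L^2V\cap L^rL^q$ and $S_nv\to v$ in $L^2V$. By (6),
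$$
\int|b(v,v,y)|\le C\|v\|_{E_T}^2\|y\|_{L^rL^q}.
$$
So every term converges, the stochastic integrals in probability, and
$$
\begin{aligned}
d(v,u)={}&\big[\langle F(v),u\rangle+\langle F^u,v\rangle+(G(v),G^u)-b(v,v,u)-b(u,u,v)\big]dt\\
&+(u,G(v)\,dW)+(v,G^u\,dW).
\end{aligned}
$$
By antisymmetry, $b(v,v,u)+b(u,u,v)=b(w,w,u)$. Expand $|w|^2=|v|^2-2(v,u)+|u|^2$ and use (2) with $s=0$. ∎

By (6) and Young's inequality, for every $\eta>0$,
$$
|b(w,w,u)|\le\eta\|w\|^2+C_\eta\|u\|_q^r|w|^2. \tag{16}
$$

**Weak–strong uniqueness and Theorem 1(b).** Suppose the process $u$ in Lemma 10 also solves (1), with the same datum. The stochastic integral vanishes, since $(w,(\mathcal Tw)_k)=0$. Coercivity and (16) give
$$
|w(t)|^2\le C\int_0^t(1+\|u\|_q^r)|w|^2\,ds.
$$
Hence $u=v$ on $[0,\sigma]$. For Theorem 1(b), take $u=v^\varepsilon$ and $\sigma=\tau_n\wedge T$, which is permitted by (11), and let $n\to\infty$. ∎

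**Lemma 11.** *Let $a>0$, and let $m\in L^1(0,T)$ be deterministic and nonnegative. Let $\Psi\ge0$ have bounded paths, and let $M$ be a continuous local martingale with $M_0=0$. Suppose*
$$
\Psi_t\le a+\int_0^tm(\Psi+a)\,ds+M_t,\qquad d\langle M\rangle_t\le a\,m\,\Psi_t\,dt.
$$
*Then $\mathbb P(\sup_t\Psi_t>Ca(1+R))\le e^{-R}$ for all $R\ge0$, where $C$ depends only on $\|m\|_{L^1}$.*

*Proof.* Let $\xi=\sup_t\big(M_t/a-\langle M\rangle_t/(2a^2)\big)$. The maximal inequality for the exponential supermartingale gives $\mathbb P(\xi>R)\le e^{-R}$. Also $M_t\le a\xi+\frac12\int_0^tm\Psi\,ds$. Apply Gronwall's lemma pathwise. ∎

## 7. Proof of Theorem 2

### 7.1 Existence

The integrand in $\mathcal E$ can be written as
$$
-2\langle F(v),v\rangle-|G(v)|^2=2\|v\|^2+\varepsilon^2\sum_k|(I-P)(\phi_k\cdot\nabla v)|^2+\varepsilon^2\Gamma(v), \tag{17}
$$
where
$$
\Gamma(v)=2b(v,u_s,v)-2\langle f_\varepsilon,v\rangle+2(g_\varepsilon,\mathcal Tv)-|g_\varepsilon|^2.
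$$
For bounded $\varepsilon$ we have $\varepsilon^2|\Gamma(v)|\le\|v\|^2+m(1+|v|^2)$, with a fixed $m\in L^1(0,T)$. So (2) implies
$$
|v(t)|^2+\int_0^t\|v\|^2\le|v_0|^2+\int_0^tm(1+|v|^2)+M_t. \tag{18}
$$
Since $d\langle M\rangle\le C\varepsilon^2|v|^2dt$, Lemma 11 bounds all moments of $\|v\|_{E_T}$.

Let $v_n$ solve the Galerkin system obtained by applying $P_n$ to (1). Since $|P_nG|\le|G|$, its functional $\mathcal E$ is nonincreasing. So $v_n$ is global, and the moment bounds hold uniformly in $n$. Moreover,
$$
\|B(v,v)\|_{V'}\le C|v|^{1/2}\|v\|^{3/2},\qquad\|G(v)\|_{\ell^2(V')}\le C\varepsilon(1+|v|). \tag{19}
$$
By (19) and Kolmogorov's criterion, $v_n$ is bounded in probability in $C^{1/4}([0,T];V')\cap L^\infty H\cap L^2V$. This space embeds compactly in $C([0,T];V')\cap L^2H$, by Arzelà–Ascoli and interpolation.

By Skorokhod's theorem we may assume, along a subsequence, that $(v_n,W_n)\to(v,W)$ a.s., with $v_n\to v$ in the latter space. The limit $W$ is Brownian for the filtration of $(v,W)$.

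We use [DGT, Lemma 2.1]: if the Wiener processes converge uniformly in probability, and the integrands converge in probability in $L^2(0,T)$ with the Hilbert–Schmidt norm, then the stochastic integrals converge in probability in $L^2(0,T)$. This applies to the integral in (1), taken in $V'$, and to $M$. After a further extraction, both converge almost surely for a.e. $t$.

By Fatou's lemma, for almost every $\omega$ some subsequence has bounded $E_T$ norm. Along a further subsequence:

* $v_n\rightharpoonup v$ in $L^2V$, and $v_n\to v$ in $L^2L^4$;
* $v_n(t)\rightharpoonup v(t)$ in $H$ for all $t$;
* $v_n(s)\to v(s)$ in $H$ for $s=0$ and for a.e. $s$.

So $v\in C_w([0,T];H)\cap L^2V$, and (1) passes to the limit. The time integrals of the first two terms on the right of (17) are weakly lower semicontinuous, and that of $\Gamma$ converges. This gives (2) for a.e. $t>s$. Since $\mathcal E$ is lower semicontinuous in $t$, (2) holds for all $t\ge s$.

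If $d=2$, every solution in $L^\infty H\cap L^2V$ lies in the Serrin class $L^4L^4$ and has drift in $L^2V'$. It is therefore continuous in $H$ and satisfies (2) with equality. Section 6 gives pathwise uniqueness. The Yamada–Watanabe theorem [RSZ] then shows that the solution is probabilistically strong. This proves (a). ∎

### 7.2 Arbitrary data

Let $\eta\in[0,1]$. Call a deterministic path $v\in C_w([0,T];H)\cap L^2V$ an *$\eta$-path* if it satisfies (1) and (2) for some $\varepsilon\le\eta$, with the following substitution. The integrals $\int_0^\cdot G(v)\,dW$ and $M$ are replaced by continuous functions $N:[0,T]\to V'$ and $M:[0,T]\to\mathbb R$ that vanish at $0$ and are bounded by $\eta$.

**Claim.** *If $v_n$ is an $\eta_n$-path and $\eta_n\to0$, then a subsequence converges in $Y$ to an element of $\mathcal L(v_0)$.*

By (18), $v_n$ has bounded $E_T$ norm. By (19), $v_n-N_n$ is bounded in $C^{1/4}([0,T];V')$, while $N_n\to0$ uniformly. So a subsequence converges to some $v$ in all the senses listed in Section 7.1. By (17),
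$$
|v_n(t)|^2+2\int_s^t\|v_n\|^2\le|v_n(s)|^2+C\eta_n \tag{20}
$$
for $s=0$ and a.e. $s$, and all $t\ge s$. Hence $v\in\mathcal L(v_0)$.

Call $s<T$ *good* if $v(s)\in V$, $v_n(s)\to v(s)$ in $H$, and (20) holds from $s$ for every $n$. Almost every $s$ is good, and $v$ satisfies the energy inequality from each good $s$. By weak–strong uniqueness, $v$ is a strong solution on some interval $[s,s']$ with $s'>s$. It satisfies the energy equality there. So (20) gives
$$
\limsup_n\,2\int_s^{s'}\|v_n\|^2\le|v(s)|^2-|v(s')|^2=2\int_s^{s'}\|v\|^2 .
$$
Therefore $v_n\to v$ strongly in $L^2(s,s';V)$.

Let $O$ be the union of the open intervals $(s,s')$. Good times outside $O$ have pairwise disjoint intervals, so they are countable. Thus $O$ has full measure. On a compact set $Q\subset O$ we have convergence in $L^2(Q;V)$. On its complement in $[0,T]$,
$$
\int_{Q^c}\|v_n-v\|^\alpha\le C|Q^c|^{1-\alpha/2}.
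$$
This proves the claim.

Taking $\eta_n=0$ shows that $\mathcal L(v_0)$ is compact. The claim also shows that, given $\delta>0$, there is $\eta\in(0,1]$ such that every $\eta$-path is at distance less than $\delta$ from $\mathcal L(v_0)$.

Now let $\varepsilon\le\eta$ and $N=\int_0^\cdot G(v^\varepsilon)\,dW$. Let $\sigma$ be the first time, capped at $T$, at which $|M|=1$. By (18), $|v^\varepsilon|\le C$ on $[0,\sigma]$ with a deterministic $C$. So $M$ and the $V'$-valued martingale $N$ have quadratic variation at most $C\varepsilon^2$ at time $\sigma$. By BDG and (5),
$$
\mathbb P\Big(\sup_{t\le\sigma}\big(|M_t|+\|N_t\|_{V'}\big)\ge\eta\Big)\le Ce^{-c\eta^2/\varepsilon^2}.
$$
Outside this event, $\sigma=T$ and $v^\varepsilon$ is an $\eta$-path. Enlarging $C$ covers $\eta<\varepsilon\le1$. This proves (b). ∎

### 7.3 Rate and fluctuations

By (6), $B(\bar v,\bar v)\in L^2V'$, so $\bar v\in E_T$. Apply Lemma 10 with $u=\bar v$, $F^u=-A\bar v$ and $G^u=0$. With $w=v^\varepsilon-\bar v$,
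$$
2|\langle f_\varepsilon-Kv^\varepsilon,w\rangle|+|g_\varepsilon-\mathcal Tv^\varepsilon|^2\le C\big(\|w\|^2+1+\|\bar v\|^2+\|f_0\|_{V'}^2\big).
$$
Put
$$
\Psi_t=|w(t)|^2+\int_0^t\|w\|^2,\qquad m=C\big(1+\|\bar v\|^2+\|\bar v\|_q^r+\|f_0\|_{V'}^2\big)\in L^1(0,T).
$$
For $\varepsilon\le\varepsilon_0$, (16) and the identity $(w,(\mathcal Tw)_k)=0$ give
$$
\Psi_t\le\int_0^tm(\Psi+\varepsilon^2)\,ds+2\varepsilon\int_0^t\big(w,(g_\varepsilon-\mathcal T\bar v)\,dW\big).
$$
The quadratic variation of the last term has density at most $\varepsilon^2m\Psi$. Lemma 11 with $a=\varepsilon^2$ proves the tail bound. In particular, all moments of $\|w\|_{E_T}/\varepsilon$ are bounded.

Put $\bar Bz=B(\bar v,z)+B(z,\bar v)$. By (6),
$$
\|\bar Bz\|_{L^2(I;V')}\le C\|\bar v\|_{L^r(I;L^q)}\|z\|_{E(I)}.
$$
A contraction argument on finitely many intervals constructs $z$ as a bounded linear image in $E_T$ of the Gaussian process $\int_0^te^{-(t-s)A}\gamma\,dW$. So $z$ is adapted and Gaussian, and has all moments.

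Let $z_n=P_nz$ and $u=\bar v+\varepsilon z_n$. Lemma 10 applies to $u$, with
$$
F^u=-Au+\varepsilon\mathcal R,\qquad G^u=\varepsilon P_n\gamma,\qquad\mathcal R=\bar Bz_n-P_n\bar Bz+\varepsilon B(z_n,z_n).
$$
Put $y=(v^\varepsilon-u)/\varepsilon$ and divide the inequality of Lemma 10 by $\varepsilon^2$. Estimate $b(y,y,\bar v)$ by (16), apply Gronwall's lemma pathwise, and then use BDG. This gives
$$
\mathbb E\|y\|_{E_T}^2\le C\,\mathbb E\int_0^T\Big(\|\varepsilon(f_\varepsilon-Kv^\varepsilon)-\mathcal R\|_{V'}^2+|g_\varepsilon-\mathcal Tv^\varepsilon-P_n\gamma|^2+\varepsilon|b(y,y,z_n)|\Big)dt,
$$
with $C$ independent of $n$ and $\varepsilon$.

Fix $n$. We have $\|z_n\|_\infty\le C_n|z|$, and the moments of $\|y\|_{E_T}$ are bounded. Since $\gamma=g_0-\mathcal T\bar v$,
$$
\limsup_{\varepsilon\to0}\mathbb E\|y\|_{E_T}^2\le C\,\mathbb E\int_0^T\Big(\|\bar Bz_n-P_n\bar Bz\|_{V'}^2+|(I-P_n)\gamma|^2\Big)dt .
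$$
As $n\to\infty$, $z_n\to z$ in $L^2(\Omega;E_T)$ by dominated convergence, and the right side tends to $0$. This proves the convergence for $p=2$. The moment bounds extend it to all $p<\infty$. Finally, $z=0$ only if $\gamma\equiv0$. This proves (c). ∎

## 8. Proof of Proposition 3

Suppose such a solution exists. Its drift $\mathcal F=F(v)-B(v,v)$ lies in $L^2(0,\sigma;H)$. After stopping earlier, still with $\mathbb P(\sigma>0)>0$, we may assume that $\sup_{t\le\sigma}\|v\|$ and $\int_0^\sigma(|Av|^2+|\mathcal F|^2)$ are bounded by a constant. Itô's formula for $\|P_nv\|^2$ gives
$$
\mathbb E\int_0^\sigma\|P_nG(v)\|^2dt\le\mathbb E\|P_nv(\sigma)\|^2+2\,\mathbb E\int_0^\sigma|\mathcal F|\,|Av|\,dt\le C.
$$
Hence $G(v)\in V$ for a.e. $(t,\omega)$ with $t<\sigma$.

Put $u=v+\varepsilon^2u_s$. Then $G(v)=\varepsilon\big(\nu\Delta\phi-P(\phi\cdot\nabla u)\big)$, with $\Delta\phi\in V$ and $\phi\cdot\nabla u\in H^1_0$. So the gradient $\nabla\pi=(I-P)(\phi\cdot\nabla u)$ lies in $H_0^1$.

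Let $Q$ be a constant symmetric trace-free matrix. The field $Qx$ is a gradient, so it is orthogonal to $P(\phi\cdot\nabla u)$. It is also the curl of a polynomial field, so it is orthogonal to the curl-free field $\nabla\pi\in H^1_0$. Therefore
$$
0=(\phi\cdot\nabla u,Qx)=-(u,Q\phi).
$$
Letting $t\to0$ on $\{\sigma>0\}$, we obtain $(v_0+\varepsilon^2u_s,Q\phi)=0$.

This condition defines a proper closed affine subspace $\mathcal N\subset H$, provided $P(Q\phi)\ne0$. Such a $Q$ exists. Otherwise every $Q\phi$ is curl free, so $Q\operatorname{Re}\hat\phi(k)$ and $Q\operatorname{Im}\hat\phi(k)$ are parallel to $k$ for all $k\neq0$ and all $Q$. But for $a\in\mathbb R^3\setminus\{0\}$ the vectors $Qa$ span $\mathbb R^3$. This would force $\phi=0$. ∎

Since $\mathcal V$ is dense in $H$, the obstruction occurs for smooth compactly supported data. The same proof, with the terms $u_s$ and $\Delta\phi$ omitted, applies to Stratonovich transport noise.
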